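\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\title{Shuffle algebras, lattice paths and cones with a seam}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the $U_t(\widehat{gl}_{n|m})$ vertex model on a cone which is glued by a matrix $g(x)$ compatible with the $R$-matrix, so that paths may change colour as they go around the tip. We classify these matrices, called seams, and prove the following:

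i) With empty boundary, the generating function of the conic partition functions is a shuffle exponential of the elliptic Hall generators $S_{ka,kb}$, where $b/a$ is the rotation number of the seam. Every rational slope occurs. Slope zero is the theorem of Garbali and Gunna.

ii) For every seam and all boundary conditions, the generating function is the product of an explicit series and a shuffle exponential in the matrix shuffle algebra.
\end{abstract}
\maketitle

\section{Introduction}
Integrable vertex models are a source of explicit elements of the Feigin--Odesskii shuffle algebra $\A$. Garbali and Zinn-Justin \cite{GZJ} obtained in this way the commutative subalgebra $\A^\circ$ of \cite{FHHSY}. Garbali and Gunna \cite{GG} placed the model on a cone and showed that its partition functions are generated by a shuffle exponential. Garbali and Negu\c t \cite{GN} allowed paths to end on the base of the cone, and found an exponential formula in the matrix shuffle algebra of \cite{N2}. In the presence of fermionic colours their theorem is conditional on a conjecture about that algebra.

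The algebra $\A$ is the ordered product of commutative subalgebras $\mathcal B^\mu$ labelled by slopes $\mu\in\mathbb Q$, with $\mathcal B^0=\A^\circ$ \cite{BS,N1}. The exponential formulas above concern slope zero only. We show that the other slopes appear when the colours are permuted along the line where the cone is glued. We then compute the partition function for every integrable gluing matrix and every boundary condition.

\subsection{Conic partition function with a seam}
We work over $\mathbb Q(q,s)$ and put $t=s^2$. Let $I$ be a finite totally ordered set of colours, each of them bosonic ($\sigma_i:=s$) or fermionic ($\sigma_i:=-s^{-1}$), in any order. Let $V$ have the basis $\ket i$, $i\in I$. The $R$-matrix is \cite{PS}:
\begin{equation}\label{eq:R}
\begin{aligned}
\check R(u)\ket{i,j}&=c(u)\ket{j,i}+\frac{(1-t)u^{\delta_{i>j}}}{1-tu}\ket{i,j}\quad(i\ne j),\qquad c(u):=\frac{s(1-u)}{1-tu},\\
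\check R(u)\ket{i,i}&=\frac{s(\sigma_i^{-1}-\sigma_iu)}{1-tu}\ket{i,i}.
\end{aligned}
\end{equation}
The entry $\langle i,j|\check R\ket{k,l}$ is the weight of a vertex with colours $i,j,k,l$ on its left, bottom, top and right edges. Take the $N\times N$ lattice with $\check R(x_i/(qx_j))$ in row $i$ and column $j$. It defines an operator $\check R_{N,N}$ on $V^{\otimes N}\otimes V^{\otimes N}$, from the (top, right) to the (left, bottom) boundary. Joining the bottom to the right boundary through an operator $X$ produces a cone, with partition function:
\begin{equation}\label{eq:Psi}
\Psi(X):=\tr_2\big[(1\otimes X)\check R_{N,N}\big].
\end{equation}
The entries of this matrix correspond to the boundary conditions on the base of the cone. For $K\subseteq I$ we write $A|_K$ for the submatrix of $A$ in which all indices have colours in $K$.

A \emph{seam} is a rational $\mathrm{End}(V)$-valued function $g(x)$ such that:
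\begin{equation}\label{eq:seam}
\check R(y/x)\,\big(g(x)\otimes g(y)\big)=\big(g(y)\otimes g(x)\big)\,\check R(y/x).
\end{equation}
We do not assume that $g$ is invertible. Put $g^{\otimes N}=g(x_1)\otimes\dots\otimes g(x_N)$ and:
\[
Z_N:=\Psi(g^{\otimes N}),\qquad Z:=\sum_{N\ge0}Z_N .
\]
By Proposition \ref{prop:seams}, up to a scalar factor $f(x)$ the seams are the matrices:
\begin{equation}\label{eq:g}
g(x)=\sum_{i\in J}z_i\,x^{n_i}E_{i,\phi(i)},\qquad n_j-n_i=\delta_{\phi(i)>\phi(j)}-\delta_{i>j},
\end{equation}
where $J\subseteq I$, $n_i\in\ZZ$, and $\phi:J\to I$ is an injection with $\sigma_{\phi(i)}=\sigma_i$. The factor $f$ only multiplies $Z_N$ by $\prod_kf(x_k)$, and we drop it. We regard the $z_i$ as indeterminates and write $Z=\sum_dz^dZ_d$, $d\in\ZZ_{\geq0}^J$. The partition functions computed in \cite{GG,GN} are those of constant diagonal seams.

The graph with arrows $i\to\phi(i)$ is a disjoint union of \emph{cycles} and \emph{chains}. All cycles $C$ have the same length $a$ and the same value of $b=\sum_{i\in C}n_i$, with $\gcd(a,b)=1$, and every such pair occurs (Lemma \ref{lem:straight}). For a cycle $C$ we set:
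\[
z_C:=\prod_{i\in C}z_i,\qquad
\eta_k(C):=\begin{cases}-z_C^k& C\text{ bosonic},\\ (-z_C)^k& C\text{ fermionic}.\end{cases}
\]

\subsection{Empty boundary}
Suppose that the greatest colour $o$ is bosonic and stands for the absence of a path. Then $Z_N|_o$ is a symmetric function. The shuffle product of such functions is:
\begin{equation}\label{eq:sh0}
A*B=\sum_SA(x_S)B(x_{S^c})\prod_{i\in S,\,j\in S^c}\zeta(x_i/x_j),\qquad \zeta(x):=\frac{(1-qx)(1-t^{-1}x)}{(1-x)(1-qt^{-1}x)},
\end{equation}
and $\exp_*$ is the exponential for this product. For $\mu=b/a$ and $N=ka$, the generators of the elliptic Hall algebra are represented by \cite{N1}:
\begin{equation}\label{eq:S}
S_{ka,kb}:=\frac{(1-q)^N(1-t^{-1})^N}{(t-q)^N(1-t^{-k})}\,\mathrm{Sym}\left(
\frac{\prod_{i=1}^Nx_i^{\lfloor i\mu\rfloor-\lfloor(i-1)\mu\rfloor}\sum_{j=0}^{k-1}\prod_{l=1}^j\frac{q\,x_{N-la+1}}{t\,x_{N-la}}}{\prod_{i=1}^{N-1}\big(1-\frac{q\,x_{i+1}}{t\,x_i}\big)}\prod_{i<j}\zeta(x_i/x_j)\right),
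\end{equation}
where Sym is the sum over all permutations of the variables.

\begin{thm}\label{thm:vac}
For every seam whose cycles are of type $(a,b)$ we have:
\begin{equation}\label{eq:vac}
Z|_o=\exp_*\left(\sum_{k>0}\frac{s^{k(a-1)}}k\,\frac{1-t^k}{1-q^k}\,\eta_k\,S_{ka,kb}\right),\qquad
\eta_k:=\sum_{C\not\ni o}\eta_k(C)-\frac{q^k-t^k}{1-t^k}\sum_{C\ni o}z_C^k,
\end{equation}
where $C$ runs over the cycles. If there are no cycles then $Z|_o=1$.
\end{thm}

For $g=\mathrm{diag}(z_1\dots z_n,-w_1\dots-w_m,z_0)$ this is \cite[Theorem 1.1]{GG}.\footnote{The weights of \cite{GG} differ from \eqref{eq:R} by conjugation with $s^{-\mathrm{inv}}$, where inv counts the inversions of a sequence of colours. This cancels for a diagonal seam and empty boundary.} It follows that every $\mathcal B^\mu$ has a basis of conic partition functions (Corollary \ref{cor:basis}).

\subsection{Arbitrary boundary conditions}
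The full matrix $Z_N$ lies in a matrix shuffle algebra, whose product \eqref{eq:sh} extends \eqref{eq:sh0}. Our formula for it has two ingredients. The first is built from completely factorized tensors:
\[
\Omega(X):=\prod_{i,j=1}^Nc\Big(\frac{x_i}{qx_j}\Big)\cdot X,\qquad G=\sum_dz^dG_d:=\sum_{N\ge0}\Omega(g^{\otimes N}).
\]
Let $\langle d,e\rangle:=\prod_{i\in J}\sigma_i^{d_i(e_i-e_{\phi(i)})}$, with $e_j=0$ for $j\notin J$. This is the exponentiated Euler form of the graph of $\phi$. Writing $(-\sigma z)^d=\prod_i(-\sigma_iz_i)^{d_i}$, define:
\begin{equation}\label{eq:H}
H:=\sum_{r\ge0}(-1)^r\sum_{d^1\dots d^r\ne0}\frac{(-\sigma z)^{d^1+\dots+d^r}}{\prod_{p\le p'}\langle d^p,d^{p'}\rangle}\;G_{d^1}*\dots*G_{d^r}.
\end{equation}

The second ingredient extends the two-colour partition functions of \cite{GG,GN}. Given a cycle $C$, insert immediately after each $i\in C$ a new bosonic colour $i'$ and a new fermionic colour $i''$. Take the seam which acts on the copies $C',C''$ as $g$ acts on $C$, with independent weights, and vanishes on $I$. Let $Z^{C}_{l,j}$ be the coefficient of $z_{C'}^lz_{C''}^j$ in its partition function, and set:
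\begin{equation}\label{eq:L}
L_k^C:=\sum_{j=0}^k(-1)^jj\,Z^C_{k-j,j}\big|_I .
\end{equation}

\begin{thm}\label{thm:main}
For every seam the tensors $L_k^C$ commute with each other, and:
\begin{equation}\label{eq:main}
Z=H*\exp_*\left(\sum_{C\text{ cycle}}\ \sum_{k>0}\frac{\eta_k(C)}k\,L_k^C\right).
\end{equation}
\end{thm}

The factor $H$ accounts for the change of colour content between the two halves of the boundary. When no such change is possible the answer is a pure exponential (Corollary \ref{cor:trans}). For diagonal seams this gives the exponential formula of \cite[Theorem 1]{GN} without the conjecture assumed there.

Instead of the $F$-matrix used in \cite{GG}, we determine a tensor from its limits and from its value on one geometric progression. This strategy comes from \cite{FHHSY,N1} in the scalar case and from \cite{N2} in the bosonic matrix case. We prove the version that we need directly, for all parities. The structure theory of shuffle algebras is used only in Section \ref{sec:vac}.

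\subsection{Overview of the paper}
Section \ref{sec:model} classifies the seams. Section \ref{sec:shuffle} sets up the matrix shuffle algebra and proves a uniqueness statement. Theorem \ref{thm:main} is proved for rotations in Section \ref{sec:rot} and for all seams in Section \ref{sec:general}. Section \ref{sec:vac} contains the proof of Theorem \ref{thm:vac}, its consequences and an example.

\section{The vertex model and its seams}\label{sec:model}
In this section we fix notation for products of $R$-matrices and solve \eqref{eq:seam}.

\subsection{Reorderings}
For a list $\bu=(u_1\dots u_n)$ of spectral parameters with no ratio equal to $t^{\pm1}$, let $V(\bu)$ be a copy of $V^{\otimes n}$. We view $\check R_k(u_{k+1}/u_k)$, acting in the factors $k,k+1$, as a map $V(\bu)\to V(\dots u_{k+1},u_k\dots)$. A composition of such maps is called a \emph{reordering}.

The matrix \eqref{eq:R} satisfies the Yang--Baxter equation, $\check R(u)\check R(1/u)=1$ and $\check R(1)=1$. By the first two properties a reordering depends only on the underlying permutation. By the third it depends only on the initial and final lists, even if they have repeated entries. We therefore omit reorderings from formulas. For example, $\check R_{N,N}$ is the reordering $V(q\bx,\bx)\to V(\bx,q\bx)$. We will often use that $\check R(u)/c(u)$ and $1/c(u)$ have their only pole at $u=1$.

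The \emph{content} of a sequence of colours is its vector of multiplicities in $\ZZ^I$. An operator has \emph{weight} $m$ if it adds $m$ to the content. Reorderings have weight zero.

We identify $I$ with a subset of $(0,1)\cap\mathbb Q$ in any order-preserving way, and call this a choice of \emph{positions}. Let $\Theta(\bu)$ multiply $\ket{i_1\dots i_n}$ by $\prod_ku_k^{-i_k}$. Passing to the \emph{principal gauge} means replacing $A:V(\bu)\to V(\bu')$ by $\Theta(\bu')A\Theta(\bu)^{-1}$, after adjoining the necessary roots. In \eqref{eq:R} this replaces $u^{\delta_{i>j}}$ by $u^{\delta_{i>j}+j-i}$, whose exponent lies strictly between $0$ and $1$. Hence in the principal gauge:
\begin{equation}\label{eq:lim}
\check R(0)\ket{i,j}=s\,\sigma_i^{-\delta_{i=j}}\ket{j,i},\qquad \check R(\infty)\ket{i,j}=s^{-1}\sigma_i^{\delta_{i=j}}\ket{j,i}.
\end{equation}

\subsection{Classification of seams}
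\begin{prop}\label{prop:seams}
The seams are the matrices \eqref{eq:g} multiplied by scalar rational functions.
\end{prop}
\begin{proof}
Write $\check R(u)=c(u)P+\Lambda(u)$, where $P$ is the flip and $\Lambda$ is diagonal:
\[
(1-tu)\Lambda_{ij}=(1-t)u^{\delta_{i>j}}\quad(i\neq j),\qquad (1-tu)\Lambda_{ii}=s(\sigma_i^{-1}-1)(1+\sigma_iu).
\]
The term with $P$ drops out of \eqref{eq:seam}. What remains says that for any two non-zero entries $g_{ik},g_{jl}$, possibly the same, the ratio $h=g_{jl}/g_{ik}$ satisfies:
\[
h(y)/h(x)=\Lambda_{kl}(y/x)/\Lambda_{ij}(y/x).
\]
The right hand side is then a multiplicative rational function of $y/x$, so it is a power of $y/x$. This forces $i=j\Leftrightarrow k=l$, and $\sigma_i=\sigma_k$. For $i\ne j$ the equation says that $h$ is proportional to $x^{\delta_{k>l}-\delta_{i>j}}$. These are the conditions in \eqref{eq:g}, and they are also sufficient.
\end{proof}

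Lift $\phi$ to $\tilde\phi:J+\ZZ\to I+\ZZ$ by $\tilde\phi(i+n)=\phi(i)+n_i+n$. The condition on the $n_i$ in \eqref{eq:g} becomes:
\begin{equation}\label{eq:floor}
\lfloor\tilde\phi(j)-\tilde\phi(i)\rfloor=\lfloor j-i\rfloor .
\end{equation}
In particular $\tilde\phi$ is increasing. We call $g$ a \emph{rotation of slope $\mu$} if $\phi(J)=J$ and $\tilde\phi(i)=i+\mu$ for some choice of positions. If $\mu=b/a$ in lowest terms, then every cycle has length $a$ and $\sum_{i\in C}n_i=b$. Translations satisfy \eqref{eq:floor}, so all rational slopes occur.

\begin{lemma}\label{lem:straight}
The part of a seam supported on its cycles is a rotation. The part supported on one chain is obtained from a rotation with one cycle, on a possibly larger set of colours, by setting at least one $z_i$ to zero.
\end{lemma}
\begin{proof}
Let $J_0$ be the union of the cycles, and choose positions so that $J_0+\ZZ$ is equally spaced. An increasing bijection of this set is a translation.

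For a chain we use the classical argument which shows that balanced words come from rotations. Let $p_k=\tilde\phi^k(p_0)$, $0\le k\le m$, lift the chain. By \eqref{eq:floor}, $f(r)=\lfloor p_{k+r}-p_k\rfloor$ does not depend on $k$. Hence $0\le f(r+r')-f(r)-f(r')\le1$. We claim that $f(r)/r<(f(r')+1)/r'$ for $1\le r,r'\le m$. This is clear if $r=r'$, and otherwise follows by induction on $r+r'$:
\begin{align*}
f(r)&\le f(r-r')+f(r')+1<\tfrac r{r'}\,(f(r')+1)&&(r>r'),\\
f(r')+1&\ge f(r)+f(r'-r)+1>\tfrac{r'}r\,f(r)&&(r<r').
\end{align*}
So there is a rational $\mu=b/a$ with $f(r)<r\mu<f(r)+1$ for $1\le r\le m$, and the map $p_k+n\mapsto k\mu+n$ is strictly increasing. Extend it to an increasing map $I+\ZZ\to\mathbb Q$ which commutes with integer shifts and sends the other colours outside $\frac1a\ZZ$. Adjoin the unused points of $\frac1a\ZZ$ as new colours with the parity of the chain. After a common translation we obtain positions in which the chain is part of a cycle of slope $\mu$.
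\end{proof}

\section{The matrix shuffle algebra}\label{sec:shuffle}
In this section we introduce a version of the algebra of \cite{N2,GN} which is adapted to the unitary $R$-matrix.

\subsection{Definition of the algebra $\A^I$}
A \emph{symmetric tensor} of size $N$ is a map $A(\bx):V(q\bx)\to V(\bx)$, rational in $\bx=(x_1\dots x_N)$, which commutes with reorderings:
\begin{equation}\label{eq:sym}
\check R_i(x_{i+1}/x_i)A(\bx)=A(\dots x_{i+1},x_i\dots)\check R_i(x_{i+1}/x_i).
\end{equation}
For example, $g^{\otimes N}$ is symmetric. For $A,B$ of sizes $k,l$ we define:
\begin{equation}\label{eq:sh}
A*B:=\sum_{\substack{S\subseteq\{1\dots k+l\}\\|S|=k}}\ \prod_{i\in S,\,j\in S^c}\zeta(x_i/x_j)\cdot\big(1_{x_S}\otimes B(x_{S^c})\big)\big(1_{qx_{S^c}}\otimes A(x_S)\big),
\end{equation}
where $1_\bu$ is the identity of $V(\bu)$. Reorderings are understood before, between and after the two factors. A permutation of the variables permutes the terms, so $A*B$ is symmetric. Both bracketings of a triple product give the same sum over ordered set partitions, so $*$ is associative. We note the identity:
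\begin{equation}\label{eq:zc}
\zeta(x_i/x_j)=c\big(x_j/(qx_i)\big)\big/c(x_j/x_i).
\end{equation}

For a composition $\lambda=(\lambda_1\dots\lambda_\ell)$ of $N$, let $\bx_\lambda$ be the concatenation of the \emph{strings} $(y_p,qy_p\dots q^{\lambda_p-1}y_p)$. Let $\bu_\lambda$ be obtained by deleting the first entry of each string. If all parts are positive, then $\bx_\lambda$ is a rearrangement of $(\bu_\lambda,\by)$ and $q\bx_\lambda$ is a rearrangement of $(\bu_\lambda,q^\lambda\by)$, where $q^\lambda\by=(q^{\lambda_p}y_p)_p$. Put:
\begin{equation}\label{eq:nu}
\nu_\lambda(\by):=\prod_{p\le r}\prod_{k=1}^{\lambda_p}c(q^{-k}y_r/y_p)\cdot\prod_{p<r}\prod_{k=0}^{\lambda_p-1}c(q^{k-\lambda_r}y_p/y_r).
\end{equation}
Poles will always mean poles on the torus where all variables are non-zero.

\begin{dfn}\label{def:A}
Let $\A^I_N$ be the space of symmetric tensors $A$ of size $N$ such that:
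\begin{enumerate}
\item[(i)] the entries of $\prod_{i\ne j}(qx_j-tx_i)\cdot A$ are Laurent polynomials;
\item[(ii)] for every composition $\lambda$ of $N$ with positive parts we have $A(\bx_\lambda)=\nu_\lambda\cdot1_{\bu_\lambda}\otimes\rho_\lambda(A)$, where $\rho_\lambda(A):V(q^\lambda\by)\to V(\by)$ has poles only at $y_p/y_r\in q^\ZZ$.
\end{enumerate}
\end{dfn}

Condition (ii) extends to compositions with zero parts if the left hand side is replaced by $1_{\by_0}\otimes A(\bx_\lambda)$, where $\by_0$ lists the $y_r$ with $\lambda_r=0$. Indeed, moving such a $y_r$ to the left and back costs $\check R(q^{-\lambda_p}y_r/y_p)$ and $\check R(y_p/y_r)$ for each $p<r$ with $\lambda_p>0$. Both arguments occur among the additional factors of $\nu_\lambda$.

Let $D$ be the shift operator, $Df(y)=f(qy)D$. For $A\in\A_N^I$ we write $\rho(A):=\rho_{(N)}(A)\,D^N$.

\begin{prop}\label{prop:alg}
The space $\A^I=\bigoplus_N\A_N^I$ is closed under $*$, and $\rho(A*B)=\rho(B)\rho(A)$.
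\end{prop}
\begin{proof}
Fix a term of \eqref{eq:sh} and $i\in S$, $j\in S^c$. This pair contributes $\zeta(x_i/x_j)$, the matrix $\check R(x_i/(qx_j))$ in the middle reordering, and $\check R(x_j/x_i)$ in exactly one of the outer reorderings. By \eqref{eq:zc} the only pole not allowed in (i) is a simple pole at $x_i=x_j$. The residue of $A*B$ at $x_i=x_{i+1}$ equals its own negative, by \eqref{eq:sym} and $\check R(1)=1$. The other diagonals reduce to this one by reordering. This proves (i).

Now put $\bx=\bx_\lambda$. Since $\zeta(q^{-1})=0$, a term survives only if $S^c$ consists of the first $\kappa_p$ entries of the $p$-th string, for some $0\le\kappa_p\le\lambda_p$. By \eqref{eq:zc} its $\zeta$ factors telescope to:
\[
\prod_{p\le r}\prod_{k=\kappa_p+1}^{\lambda_p}\frac{c(q^{-k}y_r/y_p)}{c(q^{\kappa_r-k}y_r/y_p)}\cdot\prod_{p<r}\prod_{k=0}^{\kappa_p-1}\frac{c(q^{k-\lambda_r}y_p/y_r)}{c(q^{k-\kappa_r}y_p/y_r)}=\frac{\nu_\lambda(\by)}{\nu_\kappa(\by)\,\nu_{\lambda-\kappa}(q^\kappa\by)}.
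\]
By the extended form of (ii), both operators in this term act as the identity on $V(\bu_\lambda)$. Hence (ii) holds with:
\[
\rho_\lambda(A*B)(\by)=\sum_{\kappa:\,|\kappa|=l}\rho_\kappa(B)(\by)\,\rho_{\lambda-\kappa}(A)(q^\kappa\by).
\]
The case of one string is the formula for $\rho$.
\end{proof}

Since reorderings preserve content, $A\mapsto A|_K$ maps $\A^I$ to $\A^K$ and commutes with $\rho$. Also $(A*B)|_K=A|_K*B|_K$ whenever $A$ preserves the span of the basis vectors with colours in $K$.

\begin{prop}\label{prop:in}
If $X$ is a symmetric tensor with Laurent polynomial entries, then $\Psi(X)$ and $\Omega(X)$ belong to $\A^I$.
\end{prop}
\begin{proof}
The tensor $\Omega(X)$ is symmetric and satisfies (i). It vanishes at $\bx_\lambda$ unless $\lambda=(1^N)$, and then $\rho_\lambda(\Omega(X))=X$.

A permutation of $\bx$ conjugates $(1\otimes X)\check R_{N,N}$ by the same reordering in both factors. The second conjugation cancels under the trace, so $\Psi(X)$ is symmetric. Condition (i) is clear from the lattice. At $\bx=\bx_\lambda$, after reordering the first factor, $\check R_{N,N}$ becomes the reordering $V(\bu_\lambda,q^\lambda\by,\bx_\lambda)\to V(\bu_\lambda,\by,q\bx_\lambda)$. This is $1_{\bu_\lambda}$ tensored with the reordering:
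\begin{equation}\label{eq:reduced}
V(q^\lambda\by,\bx_\lambda)\to V(\by,q\bx_\lambda).
\end{equation}
In \eqref{eq:reduced} the line $q^{\lambda_r}y_r$ crosses every $y_p$, and it crosses $q^ky_p$ for $0<k<\lambda_p$, $p\le r$. The line $y_r$ crosses $q^ky_p$ for $0<k<\lambda_p$, $p<r$. There are no other crossings. Their arguments are exactly those in \eqref{eq:nu}. Thus $\rho_\lambda(\Psi(X))$ is a partial trace of $X$ times a product of matrices $\check R/c$, which proves (ii).
\end{proof}

\subsection{Slopes and primitive elements}
Fix positions and $\mu\in\mathbb Q$. Let $\hat A$ be $(x_1\cdots x_N)^{-\mu}$ times the principal gauge form of $A$. In this subsection we consider only $A\in\A^I$ for which $\hat A$ is homogeneous of degree zero. These form a subalgebra. For $m,m'\in\ZZ^I$ put $(m,m'):=\prod_i\sigma_i^{m_im_i'}$.

\begin{dfn}
Consider a finite sum $\sum A'\otimes A''$ of tensors of definite weights. We write $\Delta A=\sum A'\otimes A''$ if for all $0\le r\le N$:
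\begin{equation}\label{eq:Delta}
\lim_{\xi\to\infty}\hat A(\xi x_1\dots\xi x_r,x_{r+1}\dots x_N)=\sum_{A'\text{ of size }r}\big(\hat A'(x_1\dots x_r)\otimes\hat A''(x_{r+1}\dots x_N)\big)\,(\wt A',\beta''),
\end{equation}
where $\beta''$ is the content of the last $N-r$ input colours. We call $A$ \emph{primitive} if $\Delta A=A\otimes1+1\otimes A$, that is, if these limits vanish for $0<r<N$.
\end{dfn}

\begin{lemma}\label{lem:mult}
If $\Delta A=\sum A'\otimes A''$ and $\Delta B=\sum B'\otimes B''$, then:
\[
\Delta(A*B)=\sum(\wt A'',\wt B')\,(A'*B')\otimes(A''*B'').
\]
\end{lemma}
\begin{proof}
Call a line \emph{large} if its parameter contains $\xi$, and \emph{small} otherwise. In every space put the large lines first. A reordering between two such lists does not mix the two groups. To apply $1_\bu\otimes A$ we move the large inputs of $A$ to the right of the small lines of $\bu$, and afterwards move the large outputs back. By \eqref{eq:lim} these moves contribute $(\wt A',m)$ in the limit, where $m$ is the content of the small lines of $\bu$. Hence $1_\bu\otimes\hat A$ tends to:
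\[
\sum\big((1\otimes\hat A')\otimes(1\otimes\hat A'')\big)(\wt A',\beta''),
\]
where $\beta''$ is now the input content of all small lines. In \eqref{eq:sh} the tensor $B$ is applied after $A$, when this content has become $\beta''+\wt A''$. This produces the stated factor. Finally $\zeta(0)=\zeta(\infty)=1$, so the sum over $S$ splits into a large and a small part.
\end{proof}

\begin{prop}\label{prop:unique}
If $A\in\A_N^I$ is primitive and $\rho(A)=0$, then $A=0$.
\end{prop}
\begin{proof}
We show that $A(\bx_\lambda)=0$ by descending induction on $\sum_p\lambda_p^2$. The first case $\lambda=(N)$ is the hypothesis and the last case $\lambda=(1^N)$ is the claim. By symmetry we may assume $0<\lambda_1\le\dots\le\lambda_\ell$, with $\ell\ge2$.

By (i), the matrix $\nu_\lambda\rho_\lambda(A)$ is regular along $y_p/y_r\in q^\ZZ$. So by (ii), $\rho_\lambda(A)$ can have poles only at the zeros of $\nu_\lambda$. For $p<r$ these are:
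\[
y_r=q^ky_p\quad(1\le k\le\lambda_p),\qquad y_p=q^{\lambda_r-k}y_r\quad(0\le k<\lambda_p).
\]
They are distinct, hence simple, because $\lambda_p\le\lambda_r$. On them the $p$-th and $r$-th strings can be regrouped into strings of lengths $(\lambda_p-k,\lambda_r+k)$ and $(k,\lambda_p+\lambda_r-k)$, respectively. This increases the sum of squares, so $A(\bx_\lambda)$ vanishes there by induction. Therefore $\rho_\lambda(A)$ has Laurent polynomial entries.

By primitivity $\hat A(\bx_\lambda)\to0$ as $y_1\to\infty$. The limit commutes with the specialization, since the leading coefficient of the denominator in (i) stays non-zero. By homogeneity, $y_1\to0$ is equivalent to sending all other strings to infinity. They can be moved to the front by reorderings, which are bounded by \eqref{eq:lim}. So this limit vanishes too. As $\nu_\lambda$ has finite non-zero limits, $y_1^{-\mu\lambda_1}\rho_\lambda(A)$ tends to zero in the principal gauge for both $y_1\to0$ and $y_1\to\infty$. Its entries are finite sums of powers of $y_1$, so they vanish.
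\end{proof}

\section{Rotations and the shuffle exponential}\label{sec:rot}
In this section $g$ is a rotation of slope $\mu=b/a$, so that $n_i=\lfloor i+\mu\rfloor$. We compute the data required by Proposition \ref{prop:unique} and deduce Theorem \ref{thm:main} for $g$.

\subsection{Limits of the partition function}
Define $d^+$ by $d^+_{\phi(i)}=d_i$, with all other entries zero. Both $Z_d$ and $G_d$ have weight $d-d^+$. Since $(d^+,e^+)=(d,e)$, we have:
\begin{equation}\label{eq:euler}
\langle d,e\rangle=(d-d^+,e),\qquad (d-d^+,e-e^+)=\langle d,e\rangle\langle e,d\rangle.
\end{equation}
Note that $\langle d,e\rangle=1$ if $e=e^+$, that is, if $z^e$ is a monomial in the $z_C$. In the principal gauge $g(x)$ is $x^\mu$ times a constant matrix, so $\hat Z_d$ and $\hat G_d$ are homogeneous of degree zero.

\begin{lemma}\label{lem:DZ}
We have:
\[
\Delta Z_d=\sum_{d'+d''=d}\langle d',d''\rangle\,Z_{d'}\otimes Z_{d''},\qquad \Delta G_d=\sum_{d'+d''=d}\langle d'',d'\rangle\,G_{d'}\otimes G_{d''}.
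\]
\end{lemma}
\begin{proof}
Cut the lattice into four blocks by separating the first $r$ rows and columns from the rest. In the limit, by \eqref{eq:lim}, the colours go straight through the two off-diagonal blocks. The diagonal blocks then close up into $\hat Z_{d'}$ and $\hat Z_{d''}$.

In the top right block large rows of content $d'$ cross small columns of content $\beta''$. In the bottom left block large columns of content $d'^+$ cross small rows of content $\beta''+d''-d''^+$. The prefactors $s^{\pm1}$ in \eqref{eq:lim} cancel, and the two blocks contribute:
\[
(d',\beta'')\,(d'^+,\beta''+d''-d''^+)^{-1}=(d'-d'^+,\beta'')\,\langle d',d''\rangle .
\]
Comparison with \eqref{eq:Delta} gives the first formula. The limit of $\hat G_d$ is $\sum\hat G_{d'}\otimes\hat G_{d''}$, because $c(0)c(\infty)=1$. Here $\beta''=d''^+$, and $(d'-d'^+,d''^+)^{-1}=\langle d'',d'\rangle$.
\end{proof}

\subsection{Evaluation on one string}
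For $j\in I+\ZZ$ define commuting operators:
\[
v_j:=q^{(a-1)(b+1)/2-\lfloor aj\rfloor}\,y^bD^a,\qquad
\omega_j:=\begin{cases}z_Cv_j& j\in C+\ZZ\text{ for a cycle }C,\\0& j\notin J+\ZZ.\end{cases}
\]
Let $U:=g(y)D$. The powers $U^r$ with $0<r<a$ have zero diagonal, and:
\begin{equation}\label{eq:Ua}
U^a=\sum_{i\in I}\omega_iE_{ii}.
\end{equation}
Indeed, with $F_k=\lfloor i+k\mu\rfloor$, the exponent of $q$ in $(U^a)_{ii}$ is $\sum_{k<a}k(F_{k+1}-F_k)=(a-1)b-\sum_{k<a}F_k$. By Hermite's identity $\sum_{k<a}F_k=\lfloor ai\rfloor+(a-1)(b-1)/2$.

Extend $\sigma_j$ periodically, and for $i\in I+\ZZ$ set:
\begin{equation}\label{eq:Phi}
\Phi_i:=\frac1{1-\sigma_i^{-1}\omega_i}\prod_{j\in I+\ZZ,\ j>i}\frac{1-\sigma_j\omega_j}{1-\sigma_j^{-1}\omega_j},\qquad \Phi:=\sum_{i\in I}\Phi_iE_{ii}.
\end{equation}
These are power series in $z$ whose coefficients converge $q^{-1}$-adically. The coefficients are rational in $q$, since the inner sums in the following formula are geometric:
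\begin{equation}\label{eq:logPhi}
\log\Phi_i=\sum_{k>0}\frac1k\Big(\sigma_i^{-k}\omega_i^k+(s^k-s^{-k})\sum_C\eta_k(C)\sum_{j\in C+\ZZ,\ j>i}v_j^k\Big).
\end{equation}
Translation by $1/a$ preserves each $C+\ZZ$ and divides $v_j$ by $q$. So for all $i$ in one cycle, $\Phi_i$ is the same series in $v_i$. By \eqref{eq:Ua}, $\Phi$ commutes with $U$.

\begin{prop}\label{prop:rho}
We have $\rho(Z)=(1+U+\dots+U^{a-1})\Phi$.
\end{prop}
\begin{proof}
For $\lambda=(N)$ the reordering \eqref{eq:reduced} is $\check R_N(q^{-1})\cdots\check R_1(q^{-N})$. Taking the trace over the last $N-1$ spaces first, we get:
\begin{equation}\label{eq:rec}
\rho(Z_N)=\tau_{q^{-N}}\big(U\rho(Z_{N-1})\big),\qquad \tau_u(M):=c(u)^{-1}\tr_2\big[(1\otimes M)\check R(u)\big].
\end{equation}
By \eqref{eq:R}, $\tau_u$ fixes the off-diagonal entries, and:
\begin{equation}\label{eq:tau}
\tau_u(M)_{ii}=\frac{\sigma_i^{-1}-\sigma_iu}{1-u}M_{ii}+\frac{s^{-1}-s}{1-u}\sum_{j\ne i}u^{\delta_{i>j}}M_{jj}.
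\end{equation}
So the claimed expression satisfies \eqref{eq:rec} when $a\nmid N$.

Let $N>0$ be divisible by $a$. Since $\sigma_j^{-1}-\sigma_j=s^{-1}-s$, the product \eqref{eq:Phi} telescopes to:
\[
\Phi_i=1+\sigma_i^{-1}\omega_i\Phi_i+(s^{-1}-s)\sum_{j\in I+\ZZ,\ j>i}\omega_j\Phi_j .
\]
Let $M_j$ be the term of $\omega_j\Phi_j$ containing $D^N$, and put $u=q^{-N}$. As $\omega_{j+1}=q^{-a}\omega_j$, we have $M_{j+1}=uM_j$. So for $i\in I$ the term of $\Phi_i$ containing $D^N$ is:
\[
\sigma_i^{-1}M_i+\frac{s^{-1}-s}{1-u}\sum_{j\in I}u^{\delta_{i\ge j}}M_j .
\]
This equals \eqref{eq:tau} for $M=\sum_{j\in I}M_jE_{jj}$, which is the corresponding term of $U\cdot U^{a-1}\Phi$.
\end{proof}

\subsection{The elements $L_k^C$}
\begin{lemma}\label{lem:group}
Suppose that $K\subseteq I$ contains at most one colour of each cycle. Then $Z|_K$ is a series in the $z_C$ with coefficients of weight zero, and $\Delta(Z|_K)=Z|_K\otimes Z|_K$. The coefficients of $\log_*(Z|_K)$ are primitive, and $\rho(\log_*(Z|_K))=\log\Phi|_K$.
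\end{lemma}
\begin{proof}
If $Z_d|_K\ne0$ then $d-d^+$ is supported on $K$. Its entries sum to zero on each cycle, so $d=d^+$. The formula for $\Delta$ now follows from Lemma \ref{lem:DZ}. In weight zero $\Delta$ is multiplicative, by Lemma \ref{lem:mult}. Since $Z|_K\otimes1$ and $1\otimes Z|_K$ commute, the logarithm is primitive. The last claim follows from Propositions \ref{prop:alg} and \ref{prop:rho}.
\end{proof}

By a \emph{copy} of a cycle $C$ we mean a set $\tilde C=C+\varepsilon$ of new colours, all of one parity, where $\varepsilon>0$ is small.

\begin{prop}\label{prop:L}
The $L_k^C$ are primitive, have weight zero and commute with each other, and:
\begin{equation}\label{eq:rhoL}
\rho(L_k^C)=(s^k-s^{-k})\sum_{i\in I}E_{ii}\sum_{j\in C+\ZZ,\ j\ge i}v_j^k .
\end{equation}
If $\tilde Z$ is the partition function of a rotation of slope $\mu$ whose cycles are copies $\tilde C$ of cycles $C$ of $g$, then:
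\begin{equation}\label{eq:copies}
\tilde Z|_I=\exp_*\Big(\sum_{\tilde C}\sum_{k>0}\frac{\eta_k(\tilde C)}kL_k^C\Big).
\end{equation}
\end{prop}
\begin{proof}
Denote the right hand side of \eqref{eq:rhoL} by $\ell_k^C$. For $i\in I$ and $j\in C+\ZZ$ we have $v_{j+\varepsilon}=v_j$, and $j+\varepsilon>i$ if and only if $j\ge i$. Lemma \ref{lem:group} and \eqref{eq:logPhi} therefore give:
\[
\rho\big(\log_*(\tilde Z|_I)\big)=\sum_{\tilde C}\sum_{k>0}\frac{\eta_k(\tilde C)}k\,\ell_k^C .
\]
The case of a single copy shows that there is a primitive $P_k^C$ of weight zero with $\rho(P_k^C)=\ell_k^C$. By Proposition \ref{prop:unique}, \eqref{eq:copies} holds with $P_k^C$ in place of $L_k^C$. The commutator of two of these elements is primitive and is killed by $\rho$, so it vanishes.

Finally take a bosonic copy $C'$ and a fermionic copy $C''$ of $C$. The exponent in \eqref{eq:copies} is $\sum_k\frac1k((-z_{C''})^k-z_{C'}^k)P_k^C$. Apply $z_{C''}\partial/\partial z_{C''}$ and set $z_{C''}=-z_{C'}$. By \eqref{eq:L} we obtain $L_k^C=P_k^C$.
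\end{proof}

Define $\bar L_k^C$ in the same way as $L_k^C$, but with the new colours inserted immediately before those of $C$. The same proof gives \eqref{eq:rhoL} with $j>i$ in place of $j\ge i$. Let $\sigma_C$ be the common value of $\sigma_i$ on $C$.

\begin{cor}\label{cor:trans}
If $K$ contains at most one colour of each cycle, then:
\[
Z|_K=\exp_*\left(\sum_C\sum_{k>0}\frac{z_C^k}k\,\frac{\sigma_C^{-k}L_k^C|_K-\sigma_C^{k}\bar L_k^C|_K}{s^k-s^{-k}}\right).
\]
\end{cor}
\begin{proof}
The logarithms of both sides are primitive. By Lemma \ref{lem:group}, \eqref{eq:logPhi} and \eqref{eq:rhoL} they have the same image under $\rho$.
\end{proof}

For a diagonal seam we may take $K=I$. This gives the exponential formula of \cite[Theorem 1]{GN}, with its generators in their lattice form. In \cite{GN} the order of the colours is reversed and $\check R$ is divided by $c$.

\subsection{Proof of Theorem \ref{thm:main} for rotations}
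Introduce the associative twisted product and the series:
\[
(z^dA)\star(z^eB):=\langle d,e\rangle^{-1}z^{d+e}A*B,\qquad \bar G=\sum_dz^d\bar G_d:=\sum_d(-\sigma z)^d\langle d,d\rangle^{-1}G_d .
\]
Formula \eqref{eq:H} is the geometric series for the $\star$-inverse of $\bar G$. Let $\mathcal E=\sum_nz^n\mathcal E_n$ be the exponential in \eqref{eq:main}. It is a series in the $z_C$, so $H*\mathcal E=H\star\mathcal E$. Thus we have to show that $Y=\sum_nz^nY_n:=\bar G\star Z$ equals $\mathcal E$.

We first apply $\rho$. We have $\rho(G_d)=0$ for $|d|\ge2$. If $d$ is the $i$-th unit vector then $z^d\rho(G_d)=U_i:=z_iy^{n_i}E_{i,\phi(i)}D$. By Propositions \ref{prop:alg} and \ref{prop:rho}, $\rho(Y)-\rho(Z)$ is the sum of the terms $\Phi U^rU_i$, $0\le r<a$, where the monomial $z^m$ is weighted by $-\sigma_i^{1-m_i+m_{\phi(i)}}$. Up to monomials in the $z_C$, such a term contains $z_iz_{\phi^{-1}(i)}\cdots z_{\phi^{-r}(i)}$. So $m_i-m_{\phi(i)}$ equals $1$ for $r<a-1$ and $0$ for $r=a-1$. The powers $U^r$ with $0<r<a$ cancel, and:
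\begin{equation}\label{eq:rhoY}
\rho(Y)=\sum_{i\in I}(1-\sigma_i\omega_i)\Phi_iE_{ii}=\sum_{i\in I}E_{ii}\prod_{j\ge i}\frac{1-\sigma_j\omega_j}{1-\sigma_j^{-1}\omega_j}=\rho(\mathcal E),
\end{equation}
where the last equality follows from \eqref{eq:rhoL}.

Next we apply $\Delta$. By Lemma \ref{lem:DZ}, $\Delta\bar G_d=\sum\langle d',d''\rangle^{-1}\bar G_{d'}\otimes\bar G_{d''}$. By Lemma \ref{lem:mult} and \eqref{eq:euler}, the coefficient of $(z^{d'}\bar G_{d'}\star z^{e'}Z_{e'})\otimes(z^{d''}\bar G_{d''}\star z^{e''}Z_{e''})$ in $\Delta Y$ is:
\[
\frac{1}{\langle d',e''\rangle\langle d'',e'\rangle}\cdot\frac{\langle e',e''\rangle}{\langle d',d''\rangle}\cdot\langle d'',e'\rangle\langle e',d''\rangle=\langle e'-d',d''+e''\rangle .
\]
Summing over $d''+e''=n''$ gives:
\[
\Delta Y_n=\sum_{d'+e'+n''=n}\frac{\langle e'-d',n''\rangle}{\langle d',e'\rangle}\,(\bar G_{d'}*Z_{e'})\otimes Y_{n''}.
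\]

We now prove $Y_n=\mathcal E_n$ by induction on $|n|$, starting from $Y_0=\mathcal E_0=1$. For $n''\ne n$ the tensor $Y_{n''}=\mathcal E_{n''}$ vanishes unless $n''=n''^+$, and then $\langle e'-d',n''\rangle=1$. Hence $\Delta Y_n=\sum Y_{n'}\otimes Y_{n''}$. The same formula holds for $\mathcal E_n$, because the $L_k^C$ are primitive of weight zero. So $Y_n-\mathcal E_n$ is primitive. It vanishes by \eqref{eq:rhoY} and Proposition \ref{prop:unique}. \qed

\section{General seams}\label{sec:general}
A seam with chains need not be a part of a single rotation. In this section we show that its partition function factorizes over the components. The next lemma is close to the anti-homomorphism property of $\Psi$ in \cite{GN}, and its proof uses the freezing argument of \cite{GG}.

Let $K_1,K_2\subseteq I$ be disjoint. Let $X_1,X_2$ be symmetric Laurent polynomial tensors of sizes $k,l$, whose non-zero entries involve only colours from $K_1$ and $K_2$ respectively. Define:
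\[
X_1\circ X_2:=\sum_{|S|=k}\ \prod_{i\in S,\,j\in S^c}c(x_j/x_i)^{-1}\cdot\big(X_1(x_S)\otimes X_2(x_{S^c})\big)P_S,
\]
where $P_S:V(qx_{S^c})\otimes V(qx_S)\to V(qx_S)\otimes V(qx_{S^c})$ is the plain flip, not the reordering. This tensor is symmetric. Each pair $i,j$ contributes one matrix $\check R(x_j/x_i)/c(x_j/x_i)$, and the poles cancel as in Proposition \ref{prop:alg}. So $X_1\circ X_2$ is a Laurent polynomial tensor.

\begin{lemma}\label{lem:circ}
We have $\Psi(X_1\circ X_2)=\Psi(X_1)*\Psi(X_2)$ and $\Omega(X_1\circ X_2)=\Omega(X_1)*\Omega(X_2)$.
\end{lemma}
\begin{proof}
Consider a rectangular block whose right and bottom boundaries carry colours from disjoint sets. At its bottom right vertex the colours must cross, with weight $c$. By induction the same holds at every vertex. So the block is a flip times a product of weights $c$, and we call it frozen.

In the term $S$ of $\Omega(X_1)*\Omega(X_2)$ the middle reordering is frozen, with weight $\prod c(x_i/(qx_j))$. Together with \eqref{eq:zc} this proves the second identity.

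In the term $S$ of $\Psi(X_1\circ X_2)$ we use the cyclicity of the trace to absorb the outer reorderings into $\check R_{N,N}$. The result is the composition:
\begin{multline*}
V(qx_{S^c},qx_S,x_S,x_{S^c})\to V(qx_{S^c},x_S,qx_S,x_{S^c})\\
\to V(x_S,qx_{S^c},x_{S^c},qx_S)\to V(x_S,x_{S^c},qx_{S^c},qx_S).
\end{multline*}
The middle step consists of two blocks. In the right one the input $x_{S^c}$ comes from $X_2$ and the output $qx_S$ goes into $X_1$. So it is frozen, with weight $\prod c(x_j/(qx_i))$. The first step now closes up with $X_1$ into $\Psi(X_1)(x_S)$, and the last step closes up with $X_2$ into $\Psi(X_2)(x_{S^c})$. The left block is the middle reordering of \eqref{eq:sh}. By \eqref{eq:zc} the scalar factors combine into $\prod\zeta(x_i/x_j)$.
\end{proof}

\begin{prop}\label{prop:factor}
Let $g=g_1+g_2$ be a seam, where $g_1$ and $g_2$ involve disjoint sets of colours $K_1$ and $K_2$. Then $Z^g=Z^{g_1}*Z^{g_2}$, $G^g=G^{g_1}*G^{g_2}$ and $H^g=H^{g_1}*H^{g_2}$.
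\end{prop}
\begin{proof}
Let $\pi_1,\pi_2$ be the coordinate projectors onto $K_1,K_2$, and put $\Pi=\sum_{k+l=N}\pi_1^{\otimes k}\circ\pi_2^{\otimes l}$. The entries of $\Theta(\bx)\Pi\Theta(\bx)^{-1}$ are finite sums of monomials. By \eqref{eq:lim} they are bounded when any one variable tends to $0$ or $\infty$, so they are constant. Put $x_i=\xi^i$ and let $\xi\to\infty$. By \eqref{eq:lim} the term $S$ tends to the operator which acts by $\pi_1$ in the factors $S$ and by $\pi_2$ in the others. Hence $\Pi=(\pi_1+\pi_2)^{\otimes N}$.

Multiply this identity on the left by $g^{\otimes N}$, which commutes with reorderings. We get $g^{\otimes N}=\sum_{k+l=N}g_1^{\otimes k}\circ g_2^{\otimes l}$, and Lemma \ref{lem:circ} gives the first two claims. The form $\langle\ ,\ \rangle$ is trivial between $K_1$ and $K_2$. So the second claim, with $g_1$ and $g_2$ exchanged, gives $\bar G^g=\bar G^{g_2}\star\bar G^{g_1}$. Taking $\star$-inverses gives the third claim.
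\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g$ consist of one chain. Embed it in a cycle $C$ by Lemma \ref{lem:straight}, apply the result of Section \ref{sec:rot}, and set the added weights to zero. Then $z_C=0$, so $Z=H$. The remaining $G_d$ involve only the original colours, so this identity restricts to $I$.

For a general seam let $g_1\dots g_r$ be its chains and let $g_0$ be the rotation formed by its cycles. By Proposition \ref{prop:factor} and Section \ref{sec:rot}:
\[
Z^g=Z^{g_1}*\dots*Z^{g_r}*Z^{g_0}=H^{g_1}*\dots*H^{g_r}*H^{g_0}*\mathcal E=H^g*\mathcal E.\qedhere
\]
\end{proof}

\section{The empty boundary and Macdonald functions}\label{sec:vac}
In this section we return to the scalar shuffle algebra $\A$. It consists of the functions $f/\prod_{i\ne j}(qx_j-tx_i)$, where $f$ is a symmetric Laurent polynomial satisfying the wheel conditions. These say that $f$ vanishes whenever three of its arguments are $(y,qy,ty)$ or $(y,qy,qy/t)$.

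\subsection{Proof of Theorem \ref{thm:vac}}
We use the following results of \cite{N1}, the last of which rests on \cite{BS}. To match conventions, put $q_1=q$, $q_2=t^{-1}$ and multiply the functions of \cite{N1} by $\prod_{i\ne j}\zeta(x_i/x_j)$.
\begin{enumerate}
\item[(a)] The algebra $\A$ is generated by the elements $x_1^m$, $m\in\ZZ$.
\item[(b)] $S_{ka,kb}\in\A$, and $\xi^{-\mu r}S_{ka,kb}(\xi x_1\dots\xi x_r,x_{r+1}\dots x_{ka})\to0$ as $\xi\to\infty$, for $0<r<ka$.
\item[(c)] The $S_{ka,kb}$, $k>0$, freely generate a commutative subalgebra $\mathcal B^\mu$. Multiplication in order of slope gives an isomorphism of vector spaces $\bigotimes_\mu\mathcal B^\mu\to\A$.
\end{enumerate}

On the single colour $o$ we have $\check R=1$, and \eqref{eq:sh} becomes \eqref{eq:sh0}. By (a) and Proposition \ref{prop:alg}, $\A\subseteq\A^{\{o\}}$. Conversely, condition (ii) for $\lambda=(1\dots1,2)$ forbids poles at $y_p=ty_\ell$ and $y_p=qy_\ell/t$, which gives the wheel conditions. So $\A^{\{o\}}=\A$, and $S_{ka,kb}$ is primitive by (b).

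We have $Z_d|_o=0$ unless $d=d^+$, in which case $d$ is supported on the cycles. So we may assume that $g$ is a rotation. Since $o$ is the greatest colour, $\lfloor ao\rfloor=a-1$, and for every cycle $\sum_{j\in C+\ZZ,\,j>o}v_j^k=v_o^k/(q^k-1)$. By Lemma \ref{lem:group} and \eqref{eq:logPhi}, $\log_*(Z|_o)$ is primitive and:
\begin{equation}\label{eq:logvac}
\rho\big(\log_*(Z|_o)\big)=\sum_{k>0}\frac{s^{-k}}k\,\frac{1-t^k}{1-q^k}\,\eta_k\,v_o^k .
\end{equation}

It remains to evaluate \eqref{eq:S} on one string. Since $\zeta(q^{-1})=0$, only the term with $x_i=q^{N-i}y$ survives. Its monomial is $y^{kb}q^{e}$, where:
\[
e=\sum_{i=0}^{N-1}\lfloor i\mu\rfloor=\frac{k(a-1)(b-1)}2+ab\binom k2,\qquad\text{so that}\quad y^{kb}q^eD^N=v_o^k .
\]
The rest of the fraction equals $(1-t^{-k})/(1-t^{-1})^N$. By \eqref{eq:zc} the $\zeta$ factors give $\nu_{(N)}/c(q^{-1})^N$, and $c(q^{-1})=s(1-q)/(t-q)$. Therefore $\rho(S_{ka,kb})=s^{-ka}v_o^k$. Comparing with \eqref{eq:logvac} and using Proposition \ref{prop:unique}, we obtain \eqref{eq:vac}. \qed

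\subsection{Bases of the shuffle algebra}
For a symmetric function $f$, let $f^\mu\in\mathcal B^\mu$ be its image under the isomorphism $p_k\mapsto S_{ka,kb}$. Let $P_\lambda,Q_\lambda$ be the Macdonald functions. By the Cauchy identity \cite[Ch.~VI]{Mac}, formula \eqref{eq:vac} is a slope $\mu$ version of the mixed Cauchy kernel of \cite{FHSSY,GG}:
\[
Z_{ka}|_o=s^{k(a-1)}\sum_{\lambda\vdash k}P_\lambda\big|_{p_r=\eta_r}\,Q_\lambda^\mu .
\]

\begin{cor}\label{cor:basis}
Take a rotation of slope $\mu$ with $k$ fermionic cycles $C_1\dots C_k$, and put $w_i=-z_{C_i}$. The coefficients of $w^\lambda$, $\lambda\vdash k$, in $Z_{ka}|_o$ form a basis of $\mathcal B^\mu\cap\A_{ka}$. Moreover, if $|I|>N$, then $\A_N$ is exactly the set of functions $\Psi(X)|_o$ with $X$ a symmetric Laurent polynomial tensor of size $N$.
\end{cor}
\begin{proof}
By the monomial form of the Cauchy identity, the coefficients are $s^{k(a-1)}$ times the images in $\mathcal B^\mu$ of the basis dual to the monomial symmetric functions. This proves the first claim. We have $\Psi(X)|_o\in\A_N$ by Proposition \ref{prop:in}. For the converse take distinct colours $i_1\dots i_N\ne o$. By Lemma \ref{lem:circ}:
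\[
\Psi\big(x^{m_1}E_{i_1i_1}\circ\dots\circ x^{m_N}E_{i_Ni_N}\big)\big|_o=\Big(\frac{1-t}{q-t}\Big)^Nx^{m_1}*\dots*x^{m_N},
\]
for any bracketing of the left hand side. These products span $\A_N$ by (a).
\end{proof}

\subsection{Example}
Consider the six vertex model, $I=\{1<o\}$, with the seam $g(x)=E_{1o}+xE_{o1}$ of slope $1/2$. It exchanges occupied and empty edges. For $N=2$ and empty boundary there are two configurations. A path either enters the first row and leaves through the second column, or enters the second row and leaves through the first column. Hence:
\[
Z_2|_o=c(q^{-1})\left(x_2\,\frac{(1-t)x_1}{qx_2-tx_1}+x_1\,\frac{(1-t)x_2}{qx_1-tx_2}\right)=\frac{s(q-1)(1-t)\,x_1x_2(x_1+x_2)}{(qx_1-tx_2)(qx_2-tx_1)}.
\]
On the other hand \eqref{eq:S} gives:
\[
S_{2,1}=\frac{(1-q)^2(t-1)}{t-q}\,\frac{x_1x_2(x_1+x_2)}{(qx_1-tx_2)(qx_2-tx_1)}.
\]
Thus $Z_2|_o=s\,\frac{t-q}{1-q}\,S_{2,1}$, in agreement with Theorem \ref{thm:vac}.

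\end{document}
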